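\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Contract}{\textsc{Contract}}
\newcommand{\Labels}{\textsc{Labels}}

\title{Connectivity on Forests and Cycles in Inverse-Ackermann Rounds\\ of Adaptive Massively Parallel Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds are needed to find connected components in the \emph{Adaptive Massively Parallel Computation (AMPC) model} when the \emph{local space} is strongly sublinear and the \emph{total space} is linear. For forests, the best known bound is $O(\log^* n)$ rounds, due to Latypov, \L\k{a}cki, Maus, and Uitto, and it has been open whether a constant number of rounds suffices.

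We reduce the bound to $O(\alpha(n))$ rounds, where $\alpha$ is the inverse Ackermann function. The algorithm works on every graph with at most one cycle per component. We also prove that $\Omega(\alpha(n))$ rounds are necessary, already on disjoint cycles, for \emph{local} algorithms, which access the graph only by following pointers. Our algorithm is local on such inputs, so this determines the round complexity of the problem for local algorithms and rules out a constant-round local solution. Both bounds extend to a trade-off between rounds and total space that runs through the inverse Ackermann hierarchy.
\end{abstract}

\section{Introduction}

Finding connected components is one of the first tasks performed on almost any large graph. When the graph is spread over a cluster, the running time is dominated by the number of global synchronization steps. The \emph{Massively Parallel Computation} (MPC) model \cite{KSV10,GSZ11} measures this cost. With strongly sublinear space per machine, even telling one cycle from two is conjectured to take $\Omega(\log n)$ MPC rounds.

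Many systems also let a machine read remote memory in the middle of a round. Behnezhad et al.\ \cite{BDELMS19} captured this in the \emph{Adaptive MPC} (AMPC) model. The output of each round is stored in a distributed hash table, which the machines can query adaptively in the next round. A machine can thus follow a long chain of pointers without any synchronization, and the problem of one versus two cycles is solved in $O(1)$ rounds. An AMPC algorithm is judged by three parameters.
\begin{itemize}
\item \textbf{Local space}, which bounds the memory of a machine and the number of words it reads and writes in a round. We take it to be $n^{\delta}$ for an arbitrary constant $0<\delta<1$.
\item \textbf{Total space}, which is the local space times the number of machines. It bounds the total number of queries in a round. It is \emph{optimal} if it is linear in the input size.
\item \textbf{Number of rounds.}
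\end{itemize}

Connectivity takes $O(1)$ AMPC rounds if the total space may exceed the input size by a polylogarithmic factor \cite{BDELMS19,BDELMS20}. The optimal-space regime is more delicate. Latypov, \L\k{a}cki, Maus, and Uitto \cite{LLMU23} solved it in $O(\log^* n)$ rounds on forests and in $2^{O(\log^* n)}$ expected rounds on general graphs. For forests they also obtained $O(k)$ rounds with total space $O(n\log^{(k)}n)$, where $\log^{(k)}$ is the $k$-fold iterated logarithm. These results leave the following question open, even for forests and for unions of cycles.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{\emph{How many AMPC rounds does connectivity need with optimal total space? Can the $\log^* n$ bound be broken, and is a constant number of rounds enough?}}}
\medskip

Forests and cycles are the natural place to start. Contracting a graph in which every vertex points to one neighbor is the basic step of many connectivity and spanning tree algorithms, and Euler tours turn computations on trees into computations on cycles. These inputs also isolate a clean difficulty. One cycle of known length is easy. The trouble comes from many cycles of very different lengths, where a vertex does not know how far it should explore.

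\subsection{Our contributions}

We break the $\log^* n$ bound for \emph{pseudoforests}, that is, graphs in which every component contains at most one cycle. They include forests, unions of cycles, and the pointer graphs mentioned above.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$ be a constant. The connected components of an $n$-vertex pseudoforest can be computed, with high probability, in $O(\alpha(n))$ AMPC rounds with local space $O(n^\delta)$ and total space $O(n)$.
\end{theorem}

This is one end of a trade-off. Let $\alpha_1,\alpha_2,\dots$ be the inverse Ackermann hierarchy, so that $\alpha_1(n)=\lceil\log_2 n\rceil$ and $\alpha_2(n)=\log^* n$; see Section~\ref{sec:ack}.

\begin{theorem}\label{thm:tradeoff}
Let $0<\delta<1$ be a constant and let $1\le k\le\alpha(n)$. The connected components of an $n$-vertex pseudoforest can be computed, with high probability, in $O(k)$ AMPC rounds with local space $O(n^\delta)$ and total space $O(n\,\alpha_k(n))$.
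\end{theorem}

Already for $k=2$ the space is $O(n\log^* n)$, which is below all the constant-round bounds of \cite{LLMU23}. The usual tree primitives come at the same price.

\begin{corollary}\label{cor:root}
Within the bounds of Theorem~\ref{thm:main} or Theorem~\ref{thm:tradeoff}, one can root every tree of a forest and compute the parent, depth, preorder number, and subtree size of every vertex.
\end{corollary}

Our second result shows that the inverse Ackermann function is not an artifact of the analysis. It concerns \emph{local} algorithms (Definition~\ref{def:local}), in which every vertex runs a thread that may visit only vertices whose identifiers it has already seen.

\begin{theorem}\label{thm:lower}
Every local algorithm that solves connectivity with probability at least $2/3$ on $n$-vertex graphs of maximum degree two, and makes $O(n)$ probes per round in expectation, needs at least $\alpha(n)/2-O(1)$ rounds. If it uses a constant number $k$ of rounds instead, then it needs $\Omega(n\,\alpha_{2k+2}(n))$ expected probes in some round.
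\end{theorem}

\begin{corollary}\label{cor:tight}
For local algorithms with $O(n)$ probes per round, connectivity on graphs of maximum degree two has round complexity $\Theta(\alpha(n))$.
\end{corollary}

The lower bound puts no limit on record sizes, on local computation, or on the length of a thread, and it allows shared randomness. It applies in particular to every local algorithm for general graphs.

The results have three limits. We do not improve the upper bound for general graphs. Theorem~\ref{thm:lower} is not a lower bound for unrestricted AMPC algorithms. Its hard instances are cycles, so it does not show that Theorem~\ref{thm:main} is tight on acyclic inputs.

\subsection{The model in detail}

We use the AMPC model of \cite{BDELMS19}, with words of $O(\log n)$ bits and $S=n^\delta$. There is a sequence of hash tables $\mathcal D_0,\mathcal D_1,\dots$ holding key--value pairs of $O(1)$ words, and $\mathcal D_0$ holds the input. In round $r$, each machine makes $O(S)$ adaptive queries to $\mathcal D_{r-1}$ and $O(S)$ writes to $\mathcal D_r$. Several values may be written under one key, and they are then read one at a time. To solve connectivity, an algorithm gives each vertex a label, so that two labels are equal exactly when the vertices are in the same component.

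For the lower bound we use the following abstraction of algorithms that work by pointer chasing.

\begin{definition}[Local algorithm]\label{def:local}
Every vertex $u$ has an independent, uniformly random \emph{seed} $\omega(u)\in[0,1]$, which serves as its identifier and as its private randomness. Its initial \emph{state} $X_0(u)$ consists of its own seed and the seeds of its neighbors.

In round $r$, every vertex $v$ runs a \emph{thread}, which adaptively \emph{probes} vertices, starting with $v$. Probing $u$ returns $X_{r-1}(u)$. Apart from $v$, the thread may probe a vertex only if its seed occurs in a state that the thread has already read. When the thread stops, it writes the list of all states it has read to every vertex it has probed. The state $X_r(u)$ consists of $X_{r-1}(u)$ and the set of lists written to $u$ in round $r$.

The decisions of a thread may depend arbitrarily on the states it has read, on $n$, on $r$, and on a shared random string. The label of $v$ is a function of its final state, of $n$, and of the shared string.
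\end{definition}

Writing everything to everyone is without loss of generality, since only probes are counted. What the definition excludes is global rearrangement, such as sorting, that combines data from vertices not linked by known pointers.

\subsection{Related work}

\subsubsection{Connectivity in MPC and AMPC}

Without adaptivity, a graph of diameter $D$ can be handled in $O(\log D+\log\log n)$ rounds with optimal total space \cite{BDELM19}, and a forest in $O(\log D)$ rounds \cite{BLMOU23}. For AMPC, the first forest algorithm \cite{BDELMS19} reduces to cycles by Euler tours and shortens long cycles by sampling. Every vertex then walks until it meets a vertex of higher random priority, as in the ring election protocol of Chang and Roberts \cite{CR79}. This takes $O(1)$ rounds and $O(n\log n)$ queries.

The closest work to ours is \cite{LLMU23}, where the priorities are ranks from a truncated geometric distribution and each iteration gains an exponential in the available space per vertex. We take from \cite{BDELMS19,LLMU23} the reduction to short cycles and the idea of contracting by ranked walks. The new parts of the upper bound are the rank distributions and their analysis. Unconditional AMPC lower bounds were given by Charikar, Ma, and Tan \cite{CMT20}. They are of order $\log_S n$, which is constant in our setting.

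\subsubsection{Inverse-Ackermann trade-offs}

Trade-offs of the same shape are known for range queries and shortcutting of paths \cite{Yao82,AS87} and for bounded-depth superconcentrators \cite{DDPW83,Pud94}. Our lower bound borrows from this line of work the idea of finding, layer by layer, a wide range of scales on which little is spent. In those settings the structure is fixed in advance. Here the threads are adaptive and randomized, and the algorithm may behave differently on cycles of different lengths. The theme of a ring that cannot learn its own size cheaply also appears in the message lower bound of Frederickson and Lynch \cite{FL87}.

\section{Technical overview}

\subsection{Contracting all scales at once}

Sample every element of a cycle with probability $1/a$, and let each sample walk to the next one. This costs one step per element, however large $a$ is, and it shortens long cycles by a factor of about $a$. It does nothing for cycles much shorter than $a$.

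We therefore run many scales $a_0<a_1<\cdots$ together and keep, on each cycle, only the samples of the largest scale present. A cycle pays a constant per element for each scale below its length. If its length lies between $a_i$ and $a_{i+1}$, it shrinks by a factor of about $a_i$. In the next step it can then afford $a_i$ scales per remaining element.

So the scales of one step may be so sparse that $a_{i+1}$ is the $a_i$-th scale of the next step. This is the recurrence that defines Ackermann's function. We start at level $\alpha(n)$, where there are only $O(1)$ relevant scales, and descend one level per step. The savings are never pooled: each cycle pays for its next step out of its own shrinkage.

\subsection{Why a constant number of rounds is not enough}

We maintain a window $[a,b]$ of cycle lengths on which the first $r$ rounds have, at most vertices, carried information only over distance about $a$. In the next round, a thread that travels distance $y$ must typically make about $y/a$ probes. The total distance traveled is then about $a$ per vertex. If we split the window into many more than $a$ subwindows, one of them receives almost no travel, and it becomes the new window.

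Two points need care. First, a few long threads do exist, and later threads may ride on the shortcuts they leave. A covering lemma confines this effect to a small part of the cycle. Second, the subwindow is chosen on a cycle of length $b$, but the conclusion is needed for all lengths in the subwindow. We transfer it by comparing each execution with a truncated one that depends only on a bounded neighborhood.

\subsection{Organization}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:cycles} gives the algorithm for cycles, and Section~\ref{sec:impl} implements it in AMPC. Section~\ref{sec:apps} derives the results for pseudoforests and trees. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, for any desired constant $c$. In the upper bounds we assume that $n$ is large in terms of $c$ and $\delta$.

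We use the Chernoff bound in the following form. If $Y$ is a sum of independent random variables with values in $[0,b]$ and $\E Y\le\mu$, then $\Pr[Y\ge2\mu]\le e^{-\mu/(3b)}$. We also use that $O(n)$ items can be sorted, and their prefix sums computed, w.h.p.\ in $O(1)$ MPC rounds with local space $O(n^\delta)$ and total space $O(n)$ \cite{GSZ11}. An MPC round can be simulated in AMPC \cite{BDELMS19}.

\subsection{Preliminaries on Ackermann's function}\label{sec:ack}

For integers $x\ge0$ let $A_0(x)=2x$, and for $k\ge1$ let
\[
A_k(0)=1,\qquad A_k(x+1)=A_{k-1}(A_k(x)).
\]
Thus $A_1(x)=2^x$, and $A_2(x)$ is a tower of $x$ twos. Define
\[
\alpha_k(y)=\min\{x\ge0: A_k(x)\ge y\},\qquad \alpha(n)=\min\{k\ge1:\alpha_k(n)\le3\}.
\]
In particular $\alpha_0(y)=\lceil y/2\rceil$. The function $A_k(x)$ is increasing in $x$ and nondecreasing in $k$, and $A_k(2)=4$. By induction on $k$,
\begin{equation}\label{eq:double}
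A_k(x+1)\ge2A_k(x)\quad\text{and}\quad A_k(x)\ge2^x\qquad(k\ge1).
\end{equation}
It follows, and is trivial for $k=0$, that
\begin{equation}\label{eq:super}
A_k(tx)\ge t\,A_k(x)\qquad\text{for all integers } k\ge0 \text{ and } t,x\ge1.
\end{equation}

\section{Labeling the cycles of a permutation}\label{sec:cycles}

In this section the input is a set of \emph{elements}, each with an identifier and a pointer to its \emph{successor}, and the pointers form a permutation. The goal is to give all elements of each cycle the identifier of one of them. The \emph{cost} of a step of the algorithm is the total number of pointers followed.

\subsection{Contraction by ranks}

The basic procedure is parameterized by a distribution $\mu$ on the nonnegative integers.

\paragraph{Procedure $\Contract(\mu)$.}
\begin{enumerate}
\item Every element draws a \emph{rank} from $\mu$, independently.
\item Every element $v$ follows successor pointers until it arrives at an element whose rank is at least its own; this may be $v$ itself. It leaves a \emph{mark}, containing its identifier and rank, on every element strictly inside the walk.
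\item An unmarked element \emph{survives}, and its new successor is the endpoint of its walk. A marked element is removed, and its \emph{parent} is the owner of its mark of highest rank.
\end{enumerate}

\begin{lemma}\label{lem:contract}
Consider a cycle of length $\ell$ whose largest rank is $h$. Its survivors are exactly the elements of rank $h$, and they form one cycle. The parent of every removed element is one of these survivors. The cost on the cycle is at most $\min\{(h+1)\ell,\ \ell^2\}$.
\end{lemma}

\begin{proof}
A walk marks only elements of smaller rank than its owner, so the elements of rank $h$ stay unmarked. Each of them walks to the next element of rank $h$, and these walks mark every other element exactly once. This proves the first three claims.

Two walks whose owners have the same rank never follow the same pointer, because each stops at the latest when it reaches the owner of the other. Hence every rank costs at most $\ell$. Finally, there are $\ell$ walks, each of length at most $\ell$.
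\end{proof}

\subsection{The algorithm}

For $j\ge1$, let $\mu_j$ be the distribution with $\Pr[\text{rank}\ge i]=1/A_j(i)$ for all $i\ge0$.

\paragraph{Algorithm $\Labels(k)$.}
\begin{enumerate}
\item For $j=k,k-1,\dots,1$, run $\Contract(\mu_j)$. We call this \emph{step $j$}.
\item In \emph{step $0$}, every remaining element walks around its whole cycle and takes the smallest identifier it sees as its label.
\item For $j=1,\dots,k$, every element removed in step $j$ copies the label of its parent.
\end{enumerate}

By Lemma~\ref{lem:contract} the output is always correct. It remains to bound the cost.

\subsection{Analysis of \Labels}

The first lemma says what a step costs. The second says that each step makes the following one affordable.

\begin{lemma}\label{lem:cost}
For $j\ge1$, the expected cost of $\Contract(\mu_j)$ on a cycle of length $\ell$ is at most $\ell(\alpha_j(\ell)+3)$.
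\end{lemma}

\begin{proof}
The largest rank $h$ satisfies
\[
\E h=\sum_{i\ge1}\Pr[h\ge i]\le\sum_{i\ge1}\min\{1,\ell/A_j(i)\}.
\]
The terms with $i<\alpha_j(\ell)$ add up to at most $\alpha_j(\ell)$. By \eqref{eq:double}, the others add up to at most $2$. Now apply Lemma~\ref{lem:contract}.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $j\ge1$, and let $\ell'$ be the length to which $\Contract(\mu_j)$ reduces a cycle of length $\ell$. Then $\E[\ell'\,\alpha_{j-1}(\ell')]\le10\ell$.
\end{lemma}

\begin{proof}
Write $a_i=A_j(i)$, so that $a_{i+1}=A_{j-1}(a_i)\ge2a_i$. Let $p_i$ be the probability that a fixed element has rank $i$ and survives. Then
\[
p_i\le\frac1{a_i}\Bigl(1-\frac1{a_{i+1}}\Bigr)^{\ell-1}.
\]
Since $\ell'\le\ell$ and $\E\ell'=\ell\sum_ip_i$, it suffices to prove that $\alpha_{j-1}(\ell)\sum_ip_i\le10$.

Put $t_i=\ell/a_{i+1}$. By \eqref{eq:super} we have $A_{j-1}(\lceil t_i\rceil a_i)\ge\lceil t_i\rceil a_{i+1}\ge\ell$. Therefore
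\[
\alpha_{j-1}(\ell)\le\lceil t_i\rceil\,a_i\qquad\text{for every } i\ge0.
\]
Let $i^*$ be the least $i$ with $t_i\le1$. Then $\alpha_{j-1}(\ell)\le a_{i^*}$, and the terms with $i\ge i^*$ contribute at most $\sum_{i\ge i^*}a_{i^*}/a_i\le2$.

For $i<i^*$ we have $\lceil t_i\rceil\le2t_i$. As $a_{i+1}\ge2$, we also have $(1-1/a_{i+1})^{\ell-1}\le2e^{-t_i}$. Hence
\[
\alpha_{j-1}(\ell)\,p_i\le4t_ie^{-t_i}\le4/t_i .
\]
These $t_i$ all exceed $1$, and each is at least twice the next. So the terms with $i<i^*$ contribute at most $8$.
\end{proof}

\begin{lemma}\label{lem:labels}
On an input cycle of length $\ell$, step $k$ of $\Labels(k)$ has expected cost at most $\ell(\alpha_k(\ell)+3)$. Each of the steps $k-1,\dots,0$ has expected cost at most $20\ell$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:cost}. For $j<k$, let $\ell_j\le\ell$ be the length at the start of step $j$. Lemma~\ref{lem:shrink}, applied to step $j+1$, gives $\E[\ell_j\alpha_j(\ell_j)]\le10\ell$. For $j\ge1$, Lemma~\ref{lem:cost} then bounds the expected cost by $13\ell$. Step $0$ costs $\ell_0^2\le2\ell_0\alpha_0(\ell_0)$, whose expectation is at most $20\ell$.
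\end{proof}

\section{AMPC implementation}\label{sec:impl}

Let $\Lambda=\lfloor n^{\delta/3}\rfloor$, and assume that there are at most $2n$ elements. We must make the walks fit on machines and turn the expected costs into high-probability bounds.

\paragraph{Running \Contract.}
The table stores the successor and the freshly drawn rank of every remaining element. In one round, all elements perform their walks and write their marks. In a second round, each element reads its marks and writes either its parent or its new successor. Ranks are $O(\log n)$ w.h.p., so a mark takes $O(1)$ words. An element is removed at most once, so all parent pointers together take $O(n)$ words. We copy them from each table to the next.

\paragraph{Assigning elements to machines.}
Suppose that in some round each element needs $O(\Lambda)$ table operations, and all elements together need $O(B)$, where $B\ge n$. We use $\lceil B/S\rceil$ machines. In the preceding round, each element writes its identifier under the key of a uniformly random machine. The expected load of a machine is $O(S)$, and $S/\Lambda=n^{\Omega(1)}$. By the Chernoff bound, every load is $O(S)$ w.h.p.

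\medskip
We first shorten the long cycles, as in \cite{BDELMS19,LLMU23}.

\begin{lemma}\label{lem:short}
With total space $O(n)$, after $\lceil5/\delta\rceil$ calls to $\Contract$, w.h.p.\ every cycle has length at most $\Lambda$.
\end{lemma}

\begin{proof}
In each call, an element has rank $1$ with probability $p=n^{-\delta/4}$ and rank $0$ otherwise. By Lemma~\ref{lem:contract} the cost is at most $4n$, and every element receives at most one mark.

Since $p\Lambda=n^{\Omega(1)}$, w.h.p.\ any $\Lambda$ consecutive distinct elements include one of rank $1$. So every walk has length $O(\Lambda)$, and the call can be run as described above. Moreover, w.h.p.\ every cycle of length $\ell>\Lambda$ has between $1$ and $2p\ell\le\ell n^{-\delta/5}$ elements of rank $1$. Thus each call divides the length of every such cycle by at least $n^{\delta/5}$.
\end{proof}

\begin{theorem}\label{thm:cycles}
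For $1\le k\le\alpha(n)$, the cycles of a permutation of at most $2n$ elements can be labeled w.h.p.\ in $O(k+1/\delta)$ AMPC rounds with local space $O(n^\delta)$ and total space $O(n\,\alpha_k(n))$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:short}, and run $\Labels(k)$ on the resulting cycles. Every walk now has length at most $\Lambda$, and every element receives at most $\Lambda$ marks.

Fix a step. Different cycles evolve independently, and each contributes at most $\Lambda^2\le n^{2/3}$ to the cost of the step. By Lemma~\ref{lem:labels}, the expected total cost is $O(n\,\alpha_k(n))$. By the Chernoff bound, the same bound holds w.h.p. Hence every step can be run in two rounds with $B=n\,\alpha_k(n)$.

The labels are then passed down the parent pointers, with one round for each call to $\Contract$, including the calls of Lemma~\ref{lem:short}. In each such round an element makes $O(1)$ queries.
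\end{proof}

\section{Applications of \Labels}\label{sec:apps}

\subsection{Connectivity in pseudoforests}

We use the Euler tour technique \cite{TV85}. Replace each edge $\{u,v\}$ by the arcs $(u,v)$ and $(v,u)$. By sorting, fix a cyclic order on the neighbors of every vertex. The successor of $(u,v)$ is $(v,w)$, where $w$ follows $u$ in the order at $v$. A pseudoforest has at most $n$ edges, so this is a permutation of at most $2n$ elements.

The cycles of this permutation are the faces of the embedding given by the cyclic orders. By Euler's formula, a component with $n'$ vertices and $m'\ge1$ edges has at most $m'-n'+2$ faces. So a tree has one face, and a component with one cycle has at most two.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
Label the faces by Theorem~\ref{thm:cycles}. If a component has two faces, then one of its edges has an arc in each. Indeed, a face that is closed under reversing arcs contains, together with an arc leaving a vertex, all arcs at that vertex, and hence all arcs of the component.

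Every edge whose two arcs have different labels reports this pair of labels. By sorting, we replace the larger label of each reported pair by the smaller one. Each vertex then takes the label of any of its outgoing arcs, and an isolated vertex uses its own identifier. This proves Theorem~\ref{thm:tradeoff}. Theorem~\ref{thm:main} is the case $k=\alpha(n)$, for which $\alpha_k(n)\le3$.
\end{proof}

\subsection{Rooting and ranking}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
We extend the algorithm so that it computes the \emph{position} of each element, that is, its distance along the original cycle from the element that supplied the label.

Give every element weight $1$. In $\Contract$, a walker adds up the weights of the elements it has left, starting with its own, and includes the current sum in each mark as an offset. The new weight of a survivor is the sum at the end of its walk. Thus the weight of an element is always its original distance to its current successor.

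In step $0$, each remaining element obtains its position from the weights on its cycle. A removed element adds the offset in its parent's mark to its parent's position.

In a forest, each tree has one face. Root the tree at the tail of the arc in position $0$. Then $u$ is the parent of $v$ exactly when $(u,v)$ precedes $(v,u)$. If their positions are $i<i'$, the subtree of $v$ has $(i'-i+1)/2$ vertices. After sorting the arcs by label and position, depths and preorder numbers are prefix sums.
\end{proof}

\section{Lower bound for local algorithms}\label{sec:lower}

Fix integers $k,C\ge1$ and a $k$-round local algorithm. Assume that on every $n$-vertex graph of maximum degree two it makes at most $Cn$ expected probes in each round and is correct with probability at least $2/3$. We will prove that
\begin{equation}\label{eq:goal}
n<2A_{2k+2}(K),\qquad\text{where } K=C(600k)^{k+2}.
\end{equation}

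Write $Z_\ell$ for a cycle of length $\ell$, where $3\le\ell\le n/2$. The execution on a component depends only on its own seeds and on the shared string. Consider the input made of $\lfloor n/\ell\rfloor$ copies of $Z_\ell$ and isolated vertices. The copies contain at least $n/2$ vertices, so
\begin{equation}\label{eq:budget}
\text{the expected number of probes on $Z_\ell$ in any round is at most } 2C\ell.
\end{equation}

\subsection{Reach, zones, and truncation}

The \emph{reach} of a thread is the largest distance from its start to a vertex it probes. The \emph{zone} of a thread of reach $y$ is the set of vertices within distance $4ky$ of its start. For an integer $a\ge1$, let $U_r(a)$ be the union of the zones of all threads of rounds $1,\dots,r$ whose reach exceeds $a$. On $Z_\ell$, put
\[
p_r(\ell,a)=\E|U_r(a)|/\ell.
\]
By rotational symmetry, this is also the probability that a given vertex lies in $U_r(a)$.

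Our first lemma says that long pointers exist only inside zones.

\begin{lemma}\label{lem:hop}
Suppose that $X_r(u)$ contains the seed of $w$. Then $u$ and $w$ are at distance at most $3ka$, or every shortest path between them is contained in $U_r(a)$.
\end{lemma}

\begin{proof}
Tracing the seed back gives vertices $u=u_r,u_{r-1},\dots,u_0$, where $w$ is $u_0$ or a neighbor of $u_0$. For each $i$, either $u_i=u_{i-1}$ or some thread of round $i$ probed both. If all these threads have reach at most $a$, the distance from $u$ to $w$ is at most $2ka+1\le3ka$.

Otherwise, take the one with the largest reach $y>a$. Both $u$ and $w$ are within distance $y+2(k-1)y+1\le2ky$ of its start. Every vertex on a shortest path between them is within distance $2ky$ of $u$ or of $w$, and so lies in the zone of this thread.
\end{proof}

For an integer $x\ge1$, the \emph{$x$-truncated execution} uses the same randomness as the true one, with one change. A thread that is about to probe a vertex at distance more than $x$ from its start is \emph{stopped} and writes nothing.

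By induction on $r$, the truncated state of $u$ after round $r$ is a function of the shared string and of the seeds within distance $2rx+1$ of $u$. It is the same function on all cycles long enough for this neighborhood to be an induced path.

\begin{lemma}\label{lem:trunc}
Suppose that in the true execution, every thread of rounds $1,\dots,r$ with reach $y>x$ starts at distance more than $2ry$ from $u$. Then $X_r(u)$ is the same in the true and the $x$-truncated execution.
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=0$ is trivial. Every vertex within distance $2x$ of $u$ satisfies the hypothesis for $r-1$, so its state after round $r-1$ is the same in both executions.

A thread of round $r$ that starts within distance $x$ of $u$ has true reach at most $x$, by the hypothesis. It therefore reads only such states and behaves identically in both executions. A thread that starts farther away cannot write to $u$ in the truncated execution. It does not do so in the true execution either, since it would have reach $y>x$ and start within distance $y$ of $u$.
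\end{proof}

We also need a standard Vitali covering argument. Let $B(z,y)$ be the set of vertices within distance $y$ of $z$.

\begin{lemma}\label{lem:cover}
Let $U$ be a set of vertices of a cycle and let $\lambda\ge1$ be an integer. Consider any family of balls $B(z,y)$ with $y\ge1$ and $|U\cap B(z,y)|\ge y/2$. The union of the enlarged balls $B(z,\lambda y)$ has at most $14\lambda|U|$ vertices.
\end{lemma}

\begin{proof}
Select pairwise disjoint balls of the family greedily, in order of decreasing radius. The selected radii add up to at most $2|U|$. Every ball of the family meets a selected ball $B(z,y)$ of at least the same radius. Its enlargement therefore lies in $B(z,(\lambda+2)y)$, which has at most $7\lambda y$ vertices.
\end{proof}

\subsection{Narrowing the window}

The next lemma advances the argument by one round.

\begin{lemma}\label{lem:step}
Let $0\le r<k$ and $\eps>0$, and let $a\ge1$ and $b$ be integers with $100ka\le b\le n/2$. Suppose that
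\[
p_r(\ell,a)\le\eps\qquad\text{for all }\ell\in[100ka,\,b].
\]
Let $m\ge288kaC/\eps$ be an integer, and let $a\le c_0<c_1<\dots<c_m\le b$ be integers. Then there is an index $j<m$ such that
\[
p_{r+1}(\ell,c_j)\le600k\eps\qquad\text{for all }\ell\in[100kc_j,\,c_{j+1}/m].
\]
\end{lemma}

\begin{proof}
\emph{Choosing the subwindow.} Consider the true execution on $Z_b$ and put $U=U_r(a)$, so that $\E|U|\le\eps b$. A thread of round $r+1$ with start $z$ and reach $y\ge1$ is \emph{assisted} if $|U\cap B(z,y)|\ge y/2$, and \emph{unassisted} otherwise.

We claim that an unassisted thread makes at least $y/(8ka)$ probes. Join each probed vertex other than $z$, by a shortest path, to the previously probed vertex whose state supplied its seed. The union of these paths is connected, and it contains $z$ and a vertex at distance $y$ from $z$. So it contains at least $y$ vertices of $B(z,y)$, and more than $y/2$ of them lie outside $U$. By Lemma~\ref{lem:hop}, a path that is not contained in $U$ has at most $3ka+1\le4ka$ vertices. The claim follows.

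By \eqref{eq:budget}, the expected total reach of the unassisted threads is at most $16kaCb$. Choose $j<m$ so that those with reach in $(c_j,c_{j+1}]$ contribute at most a $1/m$ fraction of this bound. For a reach $y>c_{j+1}$ we have $\min\{y,c_{j+1}/m\}\le y/m$. Hence
\begin{equation}\label{eq:quiet}
\E\sum_{\substack{\text{unassisted threads}\\ \text{of reach } y>c_j}}\min\{y,\,c_{j+1}/m\}\ \le\ \frac{32kaCb}{m}\ \le\ \frac{\eps b}{9}.
\end{equation}

\emph{A local event.} Fix $\ell\in[100kc_j,c_{j+1}/m]$ and put $x=\lfloor\ell/(20k)\rfloor$. Then $x\ge5c_j\ge5a$ and $x+1\le c_{j+1}/m$. In the $x$-truncated execution, define the \emph{capped reach} of a thread to be $x+1$ if it is stopped, and its reach otherwise. Call a vertex \emph{flagged} if, for some $y'>c_j$, it is within distance $4ky'$ of the start of a thread of round $r+1$ with capped reach $y'$.

Whether a vertex is flagged depends only on the shared string and on the seeds within distance
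\[
4k(x+1)+x+2rx+1\le7kx<\ell/2-1.
\]
So a vertex is flagged with the same probability $q$ on $Z_\ell$ as on $Z_b$.

\emph{Bounding $q$ on $Z_b$.} Let $v$ be flagged by a thread with start $z$. There are three cases.
\begin{enumerate}
\item Some vertex of $B(z,x)$ has different states after round $r$ in the two executions. By Lemma~\ref{lem:trunc}, some true thread of round at most $r$, with reach $y>x$, starts within distance $2ry+x+4k(x+1)\le6ky$ of $v$. The ball of radius $y$ around its start lies in $U$. By Lemma~\ref{lem:cover}, there are at most $84k|U|$ such vertices $v$.
\end{enumerate}
In the other two cases these states all agree. The thread from $z$ then has true reach $y>c_j$, and its capped reach is $\min\{y,x+1\}$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The true thread is assisted. Then $v$ is in its zone. By Lemma~\ref{lem:cover}, there are at most $56k|U|$ such vertices $v$.
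\item The true thread is unassisted. It flags at most $9k\min\{y,x+1\}$ vertices. By \eqref{eq:quiet}, the expected number of such vertices $v$ is at most $k\eps b$.
\end{enumerate}
Adding up and dividing by $b$ gives $q\le141k\eps$.

\emph{Returning to $Z_\ell$.} Since $\ell\in[100ka,b]$, we have $p_r(\ell,a)\le\eps$. A ball of radius $4k(x+1)$ contains at least $2\ell/5$ vertices. Markov's inequality therefore gives two bounds:
\begin{itemize}
\item with probability at most $3\eps$, some true thread of rounds $1,\dots,r$ has reach more than $x$;
\item with probability at most $3q$, some thread of round $r+1$ is stopped in the truncated execution.
\end{itemize}
If neither event occurs, the two executions coincide through round $r+1$. In that case every vertex of $U_{r+1}(c_j)$ is in $U_r(a)$ or is flagged. Hence
\[
p_{r+1}(\ell,c_j)\le4\eps+4q\le600k\eps.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

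\begin{lemma}\label{lem:window}
Suppose that $n\ge2A_{2k+2}(K)$, and let $\eps_r=(600k)^{r-k}/100$. For each $0\le r\le k$ there are integers $a\ge K$ and $b$ with $A_{2(k-r)+2}(a)\le b\le n/2$, such that $p_r(\ell,a)\le\eps_r$ for all $\ell\in[100ka,b]$.
\end{lemma}

\begin{proof}
For $r=0$ there are no threads, and we take $a=K$ and $b=\lfloor n/2\rfloor$.

Suppose that $a$ and $b$ work for some $r<k$, and put $i=k-r$ and $f=A_{2i}$. We have $b\ge a^2\ge100ka$. Set
\[
m=a^2,\qquad c_0=a,\qquad c_{j+1}=m\,f(c_j).
\]
Then $m\ge Ka\ge288kaC/\eps_r$. By \eqref{eq:double}, $m\le f(c_j)$ and $f(c_j)^2\le f(f(c_j))$, so $c_{j+1}\le f(f(c_j))$. Now $a\le A_{2i+1}(a)$, and applying $f$ to $A_{2i+1}(t)$ gives $A_{2i+1}(t+1)$. Therefore
\[
c_m\le A_{2i+1}(a+2a^2)\le A_{2i+1}(2^{a-1})\le A_{2i+1}\bigl(A_{2i+2}(a-1)\bigr)=A_{2i+2}(a)\le b.
\]
Lemma~\ref{lem:step} applies and provides an index $j$. The integers $a'=c_j$ and $b'=c_{j+1}/m=A_{2i}(a')$ work for $r+1$.
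\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that \eqref{eq:goal} fails. Lemma~\ref{lem:window} with $r=k$ gives an integer $a$ such that $\ell=100ka$ satisfies $\ell\le n/2$ and $p_k(\ell,a)\le1/100$. Take an input consisting of two copies of $Z_\ell$ and isolated vertices. Let $u,u'$ be antipodal vertices of the first copy, and let $u''$ lie on the second.

In the $a$-truncated execution, a final state depends only on the shared string and on the seeds within distance $2ka+1$. These neighborhoods of $u,u',u''$ are disjoint. So the pair of truncated states of $u,u'$ has the same distribution as the pair of truncated states of $u,u''$.

By Lemma~\ref{lem:trunc}, each of the three true states equals the truncated one with probability at least $99/100$. Hence the probability that $u$ and $u'$ get the same label differs by at most $4/100$ from the probability that $u$ and $u''$ do. Correctness requires the first to be at least $2/3$ and the second to be at most $1/3$. This contradiction proves \eqref{eq:goal}.

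By \eqref{eq:goal} and \eqref{eq:double}, $\alpha_{2k+2}(n)\le K+1$. For constant $k$ this gives $C=\Omega(\alpha_{2k+2}(n))$.

Now let $C$ be constant. For $j\ge2$ we have
\[
A_{j+1}(3)=A_j(4)=A_{j-1}(A_j(3))\ge2^{A_j(3)}.
\]
Thus $A_j(3)\ge2K$ for some $j$ with $2k+3\le j\le2k+O(1)$. Using \eqref{eq:goal} and \eqref{eq:super},
\[
n<A_{2k+2}(2K)\le A_{j-1}(A_j(3))=A_{j+1}(3).
\]
So $\alpha(n)\le2k+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, each vertex simulates its at most two outgoing arcs in $\Labels(\alpha(n))$. With maximum degree two, the successor of an arc is found without sorting. Walks follow only known pointers, and marks are written only to visited vertices, so the algorithm is local. By Lemma~\ref{lem:labels} it makes $O(n)$ expected probes per round.

A path has one face, and every vertex of a cycle has an outgoing arc in each of the two faces. So each vertex can output the smallest label of its outgoing arcs, or its own seed if it is isolated.
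\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, with optimal total space, the components of forests and pseudoforests can be found in $O(\alpha(n))$ AMPC rounds. We have also shown that no local algorithm is asymptotically faster, already on disjoint cycles.

The main open problem is to extend the upper bound to general graphs. Our algorithm uses the fact that walks started from an arbitrarily sparse sample cover a long cycle exactly once. We do not know a comparably efficient way to cover an arbitrary graph, and it is possible that general graphs need more rounds. It would also be interesting to extend Theorem~\ref{thm:lower} to acyclic inputs, and to determine whether global operations such as sorting can bring the number of rounds down to a constant.

\end{document}
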